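# On the log-concavity of the generalized Marcum and Nuttall $Q$-functions for the full range of the order

Claude

*Autonomous unpublished manuscript*

*Abstract*—We prove that the generalized Marcum $Q$-function $Q_\nu(a,b)$ is strictly log-concave in $\nu$ on $(0,\infty)$ for all $a\ge0$ and $b>0$. This was conjectured by Sun and Baricz, and log-concavity was previously known for $\nu\ge1/2$. More generally, the expectation of any log-concave function of a non-central chi-square variable is log-concave in the degrees of freedom, and strictly so unless the function is an exponential. We also prove that $1-Q_\nu(a,b)$ is jointly log-concave in $(a,b)$ if and only if $\nu\ge1/2$. These results settle the remaining cases of the three conjectures of Sun, Baricz and Zhou. As consequences, we obtain strict log-concavity of the Nuttall $Q$-function in its orders, and error estimates for closed-form bounds that are uniform in $b$.

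## I. INTRODUCTION

The generalized Marcum $Q$-function describes detection probabilities in radar [1] and error probabilities over fading channels. For $\nu>0$ and $a,b\ge0$ it is given by

$$Q_\nu(a,b)=\frac1{a^{\nu-1}}\int_b^\infty t^\nu e^{-\frac{t^2+a^2}{2}}I_{\nu-1}(at)\,dt,\tag{1}$$

where $I_\nu$ is the modified Bessel function of the first kind and the case $a=0$ is understood as a limit. For $a>0$, the standard and normalized Nuttall $Q$-functions are

$$Q_{\mu,\nu}(a,b)=\int_b^\infty t^\mu e^{-\frac{t^2+a^2}{2}}I_\nu(at)\,dt,\qquad \mathcal Q_{\mu,\nu}(a,b)=a^{-\nu}Q_{\mu,\nu}(a,b).\tag{2}$$

The function (1) has a closed form when $2\nu$ is an odd integer. Log-concavity in $\nu$ turns these special values into bounds at other orders.

Sun and Baricz [2] conjectured that $\nu\mapsto Q_\nu(a,b)$ is strictly log-concave on $(0,\infty)$ for all $a\ge0$ and $b>0$. Sun, Baricz and Zhou [3, Theorem 3] proved log-concavity on $[1,\infty)$, and on $(0,\infty)$ when $a=0$. They also posed three conjectures about small orders.

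Yu [4] proved the first of these, namely that $b\mapsto Q_\nu(a,b)$ is log-concave for $\nu\ge1/2$. He also pointed out earlier results of Finner and Roters [5], which build on work of Das Gupta and Sarkar [6]. According to these results (see [4, Theorem 3]), $Q_\nu(a,b)$ is log-concave in $\nu\ge1/2$, and $1-Q_\nu(a,\sqrt b)$ is log-concave in each of $\nu>0$ and $b>0$. Two statements were left open in [4]:

1. The function $\nu\mapsto Q_\nu(a,b)$ is log-concave on $(0,1/2]$.
2. The function $b\mapsto1-Q_\nu(a,b)$ is log-concave for $a>1$ and $1/2\le\nu<\nu_0$, where $\nu_0\approx0.7845$.

Segura [7] later showed that $Q_{\nu+1}/Q_\nu$ decreases in $\nu$. This concerns unit shifts of the order and does not imply the first statement. We know of no earlier proof of either statement.

In this paper we prove both, in stronger forms. The first follows from a theorem on arbitrary log-concave weights (Theorem 1). For $a=0$, and also for $\nu\ge1$, the non-strict form of that theorem follows from Karlin's total positivity argument [8, p. 130], as used in [3]. To reach all $\nu>0$, we expand the product of two functions of opposite order shifts as a Cauchy product. This first step is familiar from work on Turán type inequalities, for example that of Kalmykov and Karp [9]. We then determine the sign of the resulting terms by a Wronskian inequality and a minimum principle.

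Section II gives the probabilistic representations. Section III contains the main theorems, and Section IV treats the Nuttall $Q$-function. Section V concerns bounds, and Section VI concludes. Two lemmas are proved in the appendices.

Throughout, $\psi=\Gamma'/\Gamma$, so that $\psi'$ is positive and decreases to zero on $(0,\infty)$. Log-concave functions may take the value zero.

## II. PROBABILISTIC INTERPRETATIONS

### A. The Poisson mixture

Put $\lambda=a^2/2$ and

$$g_s(u)=\frac{u^{s-1}e^{-u}}{\Gamma(s)},\qquad \pi_k(\lambda)=\frac{e^{-\lambda}\lambda^k}{k!}.$$

Let $X_{\nu,a}$ have density $\sum_{k\ge0}\pi_k(\lambda)g_{\nu+k}$ on $(0,\infty)$. Then $2X_{\nu,a}$ is non-central chi-square with $2\nu$ degrees of freedom and non-centrality $a^2$. The power series of $I_{\nu-1}$ gives

$$Q_\nu(a,b)=P(X_{\nu,a}>b^2/2).\tag{3}$$

Fix $a\ge0$. We call a measurable function $w:(0,\infty)\to[0,\infty)$ *admissible* if

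$$\Phi(\nu)=E\,w(X_{\nu,a})=\sum_{k\ge0}\pi_k(\lambda)\int_0^\infty w(u)g_{\nu+k}(u)\,du\tag{4}$$

is finite and positive for all $\nu>0$. We also define

$$\Lambda(\nu,a)=\sum_{k\ge0}\pi_k(\lambda)\psi'(\nu+k)\le\psi'(\nu).\tag{5}$$

**Lemma 1.** *Let $w$ be admissible. Then (4) can be differentiated any number of times under the sum and the integral, with absolute convergence, and $(\log\Phi)''(\nu)>-\psi'(\nu)$. If $w$ is non-decreasing, then $(\log\Phi)''(\nu)>-\Lambda(\nu,a)$.*

*Proof:* For $k\ge1$,

$$\Gamma(\nu)g_{\nu+k}(u)=\frac{u^{k}e^{-u}}{(k-1)!}\int_0^1(ut)^{\nu-1}(1-t)^{k-1}dt.$$

Thus, for every $k\ge0$ and $u>0$, the function $\Gamma(\nu)g_{\nu+k}(u)$ has the form $\int e^{\nu s}m(ds)$ with a positive measure $m$. Fix $0<\varepsilon<\nu$. For $|\tau-\nu|\le\varepsilon/2$ and real $s$,

$$|s|^je^{\tau s}\le M_{j,\varepsilon}\big(e^{(\nu-\varepsilon)s}+e^{(\nu+\varepsilon)s}\big).$$

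Since $\Phi(\nu\pm\varepsilon)<\infty$, dominated convergence gives the first claim.

Let $E^*$ and $\operatorname{Var}^*$ refer to the probability law on pairs $(k,u)$ with density $\pi_k(\lambda)w(u)g_{\nu+k}(u)/\Phi(\nu)$. Differentiation gives

$$(\log\Phi)''(\nu)=\operatorname{Var}^*[\log u-\psi(\nu+k)]-E^*\psi'(\nu+k).\tag{6}$$

The variance is positive because $u$ has a density, and the last expectation is at most $\psi'(\nu)$. If $w$ is non-decreasing, then so is $k\mapsto\int wg_{\nu+k}$. Chebyshev's inequality for oppositely ordered sequences then bounds that expectation by $\Lambda(\nu,a)$. ∎

### B. The sum and the ratio of two independent variables

For $u,v>0$, put $s=u+v$ and $\theta=\log(u/v)$. The classical beta–gamma factorization reads

$$g_\alpha(u)g_\beta(v)\,du\,dv=g_{\alpha+\beta}(s)\,\ell_{\alpha,\beta}(\theta)\,ds\,d\theta,$$

where

$$\ell_{\alpha,\beta}(\theta)=\frac{\Gamma(\alpha+\beta)}{\Gamma(\alpha)\Gamma(\beta)}\,\frac{e^{(\alpha-\beta)\theta/2}}{(2\cosh(\theta/2))^{\alpha+\beta}}\tag{7}$$

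is a probability density on $\mathbb R$. For $\nu>0$, $|\delta|<\nu$ and integers $n\ge0$, define

$$f_n(\delta,\theta)=2^{-n}\sum_{k=0}^n\binom nk\ell_{\nu+\delta+k,\;\nu-\delta+n-k}(\theta).\tag{8}$$

Replacing $k$ by $n-k$ shows that $f_n(-\delta,-\theta)=f_n(\delta,\theta)$. Since $\pi_k(\lambda)\pi_{n-k}(\lambda)=\pi_n(2\lambda)2^{-n}\binom nk$, we obtain

$$\Phi(\nu+\delta)\Phi(\nu-\delta)=\sum_{n\ge0}\pi_n(2\lambda)\int_0^\infty g_{2\nu+n}(s)\int_{\mathbb R}W_s(\theta)f_n(\delta,\theta)\,d\theta\,ds,\tag{9}$$

where

$$W_s(\theta)=w\Big(\frac{s}{1+e^{-\theta}}\Big)\,w\Big(\frac{s}{1+e^{\theta}}\Big).$$

On the right side of (9), only $f_n$ depends on $\delta$.

## III. THE LOG-CONCAVITY OF THE GENERALIZED MARCUM $Q$-FUNCTION

### A. Preservation of log-concavity

Fix $\nu>0$ and an integer $n\ge0$. Put $c=\nu+n/2$ and $u_k=\delta+k-n/2$, and define

$$A(\delta,\theta)=\sum_{k=0}^n\binom nk\frac{e^{u_k\theta}}{\Gamma(c+1+u_k)\Gamma(c+1-u_k)}=\sum_{i\ge0}A_i(\theta)\delta^i.\tag{10}$$

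Since $A(-\delta,-\theta)=A(\delta,\theta)$, the functions $A_0$ and $A_2$ are even and $A_1$ is odd. Moreover, $A_0$ is a positive combination of hyperbolic cosines. Hence $A_0>0$, and $A_0'\ge0$ on $[0,\infty)$.

**Lemma 2.** *For all $\theta>0$,*

$$A_0A_2''-A_0''A_2\ge\frac{\nu}{\nu+n}A_0^2.\tag{11}$$

Lemma 2 is proved in Appendix A. We use it to control the tails of the densities (8). Set

$$J_n(\delta,\theta)=\int_\theta^\infty f_n(\delta,t)\,dt,\qquad T_n(\theta)=\frac12\frac{\partial^2J_n}{\partial\delta^2}(0,\theta).\tag{12}$$

**Lemma 3.** *For every $\nu>0$ and $n\ge0$, we have $T_n(0)=T_n(\infty)=0$, and $T_n(\theta)>0$ for $0<\theta<\infty$.*

Lemma 3 is proved in Appendix B. It leads to our main result.

**Theorem 1.** *Let $a\ge0$, and let $w$ be admissible and log-concave. If $w(u)=Me^{tu}$ on $(0,\infty)$ for some constants $M,t$, then $\log\Phi$ is affine. In every other case,*

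$$-\psi'(\nu)<(\log\Phi)''(\nu)<0\qquad\text{for all }\nu>0.\tag{13}$$

*Proof:* In the exponential case, admissibility forces $t<1$, and $\Phi(\nu)=M(1-t)^{-\nu}e^{\lambda t/(1-t)}$. The lower bound in (13) is part of Lemma 1, so we turn to the upper bound.

The function $u\mapsto w(u)w(s-u)$ is log-concave on $(0,s)$ and symmetric about $s/2$. Therefore $W_s$ is bounded, even, and non-increasing on $[0,\infty)$. For $\eta>0$, the set $\{\theta>0:W_s(\theta)>\eta\}$ is an interval with endpoints $0$ and $\theta_s(\eta)\in[0,\infty]$. Fubini's theorem and Lemma 3 give

$$R_n(s):=\int_0^\infty W_s(\theta)T_n'(\theta)\,d\theta=\int_0^\infty T_n(\theta_s(\eta))\,d\eta\ge0.\tag{14}$$

The inequality is strict unless $W_s$ is constant on $(0,\infty)$.

By Lemma 1, we may differentiate (9) twice at $\delta=0$ under the sum and the integrals. The function $\frac12\partial_\delta^2f_n(0,\theta)=-T_n'(\theta)$ is even, so

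$$\Phi'(\nu)^2-\Phi(\nu)\Phi''(\nu)=2\sum_{n\ge0}\pi_n(2\lambda)\int_0^\infty g_{2\nu+n}(s)R_n(s)\,ds\ge0.\tag{15}$$

Suppose that equality holds for some $\nu$. Since $\pi_0(2\lambda)>0$, the function $W_s$ is then constant on $(0,\infty)$ for almost every $s$. Let $I$ be the interior of $\{w>0\}$. It is a non-empty interval on which $w$ is continuous. For almost every $s$ with $s/2\in I$, letting $\theta\to0$ shows that

$$w(u)w(s-u)=w(s/2)^2>0\qquad(0<u<s).$$

For these $s$ we have $(0,s)\subset I$, which forces $I=(0,\infty)$. Also, the concave functions $\log w(u)$ and $\log w(s-u)$ have a constant sum, so $\log w$ is affine on $(0,s)$. Since $s$ can be arbitrarily large, $w$ is an exponential. ∎

### B. The log-concavity of $Q_\nu(a,b)$ in the order

The next theorem proves the conjecture of [2]. It also gives all five parts of [3, Theorem 3] in strict form on $(0,\infty)$. We write $Q_\nu(a,\infty)=0$.

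**Theorem 2.** *Let $a\ge0$ and $b>0$.*

(a) *The function $\nu\mapsto Q_\nu(a,b)$ is strictly log-concave on $(0,\infty)$. More precisely,*

$$-\psi'(\nu)\le-\Lambda(\nu,a)<\frac{\partial^2}{\partial\nu^2}\log Q_\nu(a,b)<0.\tag{16}$$

(b) *If $0\le b_1<b_2\le\infty$ and $(b_1,b_2)\ne(0,\infty)$, then $\nu\mapsto Q_\nu(a,b_1)-Q_\nu(a,b_2)$ is strictly log-concave on $(0,\infty)$. In particular, so is $\nu\mapsto1-Q_\nu(a,b)$.*

(c) *If $a_1>a$, then $\nu\mapsto Q_\nu(a_1,b)-Q_\nu(a,b)$ is strictly log-concave on $(0,\infty)$.*

*Proof:* (a) & (b) By (3), we may apply Theorem 1 to the indicator functions of $(b^2/2,\infty)$ and $(b_1^2/2,b_2^2/2)$. The first is non-decreasing, so Lemma 1 gives the lower bound in (16).

(c) We have $X_{\nu,a_1}=X_{\nu,a}+Y$ in distribution, where $2Y$ is an independent chi-square variable with zero degrees of freedom and non-centrality $a_1^2-a^2$. The function $t\mapsto P(Y>t)$ is log-concave on $(0,\infty)$ [3, Appendix B, part (c)]. The difference in question equals $E\,w(X_{\nu,a})$, where $w(u)=P(Y>b^2/2-u)$ for $u<b^2/2$ and $w(u)=0$ otherwise. This weight is admissible, log-concave and not an exponential, so Theorem 1 applies. ∎

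*Remark 1:* For each $\nu$, the outer bounds in (16) are the best ones independent of $a$ and $b$. Indeed, for $a=0$ the variance in (6) is that of $\log X_{\nu,0}$ given $X_{\nu,0}>b^2/2$. It tends to $\psi'(\nu)$ as $b\to0$ and to $0$ as $b\to\infty$. The interval of orders cannot be extended below zero for all $a$ either, because $Q_\nu(0,b)=\Gamma(\nu,b^2/2)/\Gamma(\nu)$ is negative for $-1<\nu<0$ (see [7]).

*Remark 2:* The threshold may be random. Let $Y>0$ be independent of $X_{\nu,a}$, with a fixed log-concave distribution function $w$. Then $\nu\mapsto P(X_{\nu,a}>Y)$ is strictly log-concave on $(0,\infty)$ by Theorem 1. By the result of [5] quoted in Section I, this covers every positive multiple of a non-central chi-square variable with positive degrees of freedom. It therefore covers the upper tails of doubly non-central beta distributions.

### C. The joint log-concavity of $1-Q_\nu(a,b)$ in $a$ and $b$

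When $2\nu$ is an integer, $1-Q_\nu(a,b)$ is the Gaussian measure of a ball of radius $b$ whose center is at distance $a$ from the origin. Its log-concavity in $(a,b)$ then follows from Prékopa's theorem [10]. We determine all real orders with this property.

**Theorem 3.** *Let $\nu>0$.*

(a) *If $\nu\ge1/2$, then $(a,b)\mapsto\log(1-Q_\nu(a,b))$ has a negative definite Hessian on $(0,\infty)^2$. In particular, $b\mapsto1-Q_\nu(a,b)$ is log-concave on $(0,\infty)$ for every $a\ge0$.*

(b) *If $\nu<1/2$, then $b\mapsto1-Q_\nu(a,b)$ fails to be log-concave for all sufficiently large $a$.*

*Proof:* Write $F=1-Q_\nu(a,b)$ and $f=F_b$, where subscripts $a,b$ denote partial derivatives. Let $r(z)=I_\nu(z)/I_{\nu-1}(z)$. As in [4], the Bessel recurrences [11, eq. (9.6.26)] give

$$r'=1-\frac{2\nu-1}{z}r-r^2,\qquad \frac{f_b}{f}=\frac{2\nu-1}{b}-b+ar,\qquad\frac{f_a}{f}=br-a.\tag{17}$$

Here $r$ and $r'$ are evaluated at $z=ab$. With $h=a/r-b$, these relations become

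$$f_b=(h-ar'/r)f,\qquad f_a=-rhf,\qquad (rf)_b=rhf=-f_a.$$

Since $rf=O(b^{2\nu})$ as $b\to0$, integration in $b$ yields

$$-F_a=rf=\int_0^b\big(a-t\,r(at)\big)f(a,t)\,dt.\tag{18}$$

It follows that

$$F_{aa}=(r^2h-br')f,\qquad F_{ab}=-rhf,\qquad F_{bb}=(h-ar'/r)f.$$

Hence, for real $\xi,\eta$,

$$(\xi\partial_a+\eta\partial_b)^2\log F=-\frac fF\Big[D\,(\eta-r\xi)^2+r'\Big(b\xi^2+\frac ar\eta^2\Big)\Big],\tag{19}$$

where, by (18),

$$D=\frac fF-h=\frac1{rF}\int_0^b\big(b\,r(ab)-t\,r(at)\big)f(a,t)\,dt.\tag{20}$$

(a) It is well known that $r'>0$ for $\nu\ge1/2$. To see this, note that $r'(0)=1/(2\nu)$ and that (17) gives

$$r''+\Big(\frac{2\nu-1}{z}+2r\Big)r'=\frac{2\nu-1}{z^2}\,r\ge0.$$

An integrating factor shows that $r'$ stays positive. Thus $D>0$ by (20); this inequality also follows from Segura's ratio bounds [7]. So (19) is negative for $(\xi,\eta)\ne(0,0)$. The assertion for $a=0$ follows by continuity.

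(b) By [11, eq. (9.7.1)], $r(z)=1+(1-2\nu)/(2z)+O(z^{-2})$ as $z\to\infty$. So $r$ approaches $1$ from above, and $r'(z_0)<0$ for some $z_0>0$. Put $b=z_0/a$ and let $a\to\infty$. Since $r$ is bounded on $[0,z_0]$, (20) gives $D=O(b)\to0$. For $(\xi,\eta)=(0,1)$, the bracket in (19) is $D+ar'(z_0)/r(z_0)$, which is negative for all large $a$. ∎

## IV. THE LOG-CONCAVITY OF THE STANDARD AND NORMALIZED NUTTALL $Q$-FUNCTIONS

For a fixed difference $\kappa=\mu-\nu\ge1$, log-concavity on $\nu\ge0$ was proved in [3, Theorem 6]. We extend it to $\nu>-1$, make it strict, and show that the condition on $\kappa$ is necessary. Since $a^\nu$ is log-affine in $\nu$, the theorem holds equally for $Q_{\mu,\nu}$.

**Theorem 4.** *Let $\kappa$ be real.*

(a) *If $\kappa\ge1$, $a>0$, $b\ge0$ and $(\kappa,b)\ne(1,0)$, then for all $\nu>-1$,*

$$-\Lambda(\nu+1,a)<\frac{d^2}{d\nu^2}\log\mathcal Q_{\nu+\kappa,\nu}(a,b)<0.$$

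(b) *If $\kappa\ge1$ and $a,b>0$, then $\nu\mapsto\mathcal Q_{\nu+\kappa,\nu}(a,0)-\mathcal Q_{\nu+\kappa,\nu}(a,b)$ is strictly log-concave on $(-1,\infty)$.*

(c) *If $\kappa<1$, there is no half-line $(\nu_*,\infty)$ on which $\nu\mapsto\mathcal Q_{\nu+\kappa,\nu}(a,b)$ is log-concave for all $a,b>0$.*

*Proof:* Put $s=(\kappa-1)/2$. Comparing (1) and (2), we find

$$\mathcal Q_{\nu+\kappa,\nu}(a,b)=E\big[(2X_{\nu+1,a})^s\,;\,X_{\nu+1,a}>b^2/2\big].$$

(a) & (b) For $s\ge0$, the product of $(2u)^s$ and the indicator of an interval is log-concave. In (a) it is also non-decreasing. Theorem 1 and Lemma 1 apply.

(c) Now $s<0$. For $\nu>-1-s$, dominated convergence gives

$$\mathcal Q_{\nu+\kappa,\nu}(a,b)\to 2^s\,\frac{\Gamma(\nu+1+s)}{\Gamma(\nu+1)}\qquad(a,b\to0).$$

The limit is strictly log-convex, since $\psi'(\nu+1+s)>\psi'(\nu+1)$. At any three equally spaced orders above $-1-s$, the midpoint inequality for log-concavity therefore fails when $a$ and $b$ are small. ∎

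## V. BOUNDS AND THEIR TIGHTNESS

For $\alpha,\nu>0$, consider

$$B_\alpha(\nu)=Q_\alpha(a,b)^{\alpha+1-\nu}\,Q_{\alpha+1}(a,b)^{\nu-\alpha}.\tag{21}$$

When $2\alpha$ is an odd integer, this involves only elementary functions and erfc. The bounds (52), (55) and (56) of [3] are all of this form. Their accuracy over the whole range of $b$ was assessed there numerically. Theorem 2 gives an explicit estimate.

**Corollary 1.** *Let $a\ge0$, $b,\alpha,\nu>0$ and $\nu\notin\{\alpha,\alpha+1\}$. Then*

$$0<\frac{\log Q_\nu(a,b)-\log B_\alpha(\nu)}{(\nu-\alpha)(\alpha+1-\nu)}<\frac12\Lambda(\min\{\nu,\alpha\},a).\tag{22}$$

*Moreover, $\Lambda(s,a)\le2/(2s+a^2-3)$ for $s>3/2$.*

*Proof:* By the remainder formula for linear interpolation, the quotient in (22) equals $-\frac12\partial_\nu^2\log Q_\nu(a,b)$ at some order exceeding $\min\{\nu,\alpha\}$. Since $\Lambda$ decreases in its first argument, (16) gives (22).

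For the last claim, let $K$ be Poisson with mean $\lambda$ and put $t=s-3/2>0$. Then

$$1=E\frac{t+K}{t+K}=t\,E\frac1{t+K}+\lambda\,E\frac1{t+K+1}\ge(t+\lambda)\,E\frac1{t+K+1}.$$

Combine this with the standard bound $\psi'(x)<1/(x-1/2)$ for $x>1/2$. ∎

Thus $B_\alpha(\nu)$ is a strict lower bound for $\alpha<\nu<\alpha+1$ and a strict upper bound for $\nu$ outside $[\alpha,\alpha+1]$. In particular,

$$Q_\nu(a,b)<Q_{1/2}(a,b)^{3/2-\nu}\,Q_{3/2}(a,b)^{\nu-1/2},\qquad0<\nu<1/2.$$

The relative error of the lower bound is less than $\Lambda(\alpha,a)/8$ for every $b>0$. It is therefore below $5\%$ whenever $\alpha>3/2$ and $2\alpha+a^2\ge8$. For $\nu=a=4$ and $\alpha=7/2$, the guarantee is $1.25\%$, while the numerical maximum reported in [3] is about $0.44\%$.

Under the hypotheses of Theorem 4(a), the same proof gives (22) for the Nuttall $Q$-functions, with the first argument of $\Lambda$ increased by one.

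## VI. CONCLUSION

Averaging a log-concave weight against the non-central chi-square distribution gives a log-concave function of the degrees of freedom on their whole range. In particular, $Q_\nu(a,b)$ is strictly log-concave in $\nu>0$ for $b>0$. The complementary function is jointly log-concave in $(a,b)$ exactly when $\nu\ge1/2$. Together with [4] and [5], these results establish Conjectures 1–3 of [3]. The endpoint $\nu=0$ in Conjecture 2 follows by taking a limit.

## APPENDIX A
### PROOF OF LEMMA 2

Primes denote derivatives in $\theta$. If $n=0$, then $A''=\delta^2A$, and (11) holds with equality. Assume that $n\ge1$ and $\theta>0$, and put

$$\sigma=\nu+n,\qquad S=\sinh(\theta/2),\qquad H=\cosh(\theta/2),\qquad C=H/S.$$

*1) A recurrence and a Riccati equation:* Define $P_j=P_j(\delta,\theta)$ by

$$G(t)=(1+te^{\theta/2})^{\sigma-\delta}(1+te^{-\theta/2})^{\sigma+\delta}=\sum_{j\ge0}P_jt^j,$$

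and set $P_{-1}=0$. Explicitly,

$$P_j=\sum_{k=0}^j\binom{\sigma-\delta}{k}\binom{\sigma+\delta}{j-k}e^{(k-j/2)\theta}.\tag{23}$$

All these terms are positive when $0\le j\le n$ and $|\delta|<\nu$. Comparison with (10) gives

$$A=\frac{n!\,e^{\delta\theta}P_n}{\Gamma(\sigma+1+\delta)\Gamma(\sigma+1-\delta)}.\tag{24}$$

Logarithmic differentiation of $G$ shows that

$$(1+2Ht+t^2)\,\partial_tG=2(\sigma H-\delta S+\sigma t)G,\qquad 2S\,G'=t(H+t)\,\partial_tG-2\sigma tG.$$

Comparing coefficients, we obtain for $j\ge1$

$$jP_j=2[(\sigma-j+1)H-\delta S]P_{j-1}+(2\sigma-j+2)P_{j-2},\tag{25}$$

$$2SP_j'=jHP_j-(2\sigma-j+1)P_{j-1}.\tag{26}$$

For $0\le j\le n$, let

$$\rho_j=\frac{jC}{2}-\frac{P_j'}{P_j}=\frac{(2\sigma-j+1)P_{j-1}}{2SP_j},\tag{27}$$

where the second equality is (26). Thus $\rho_0=0$, and $\rho_j>0$ for $1\le j\le n$. For these $j$, (25) becomes

$$\rho_j\big[(\sigma-j+1)C-\delta+\rho_{j-1}\big]=\beta_j,\qquad\beta_j=\frac{j(2\sigma-j+1)}{4S^2}.\tag{28}$$

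Differentiating the last expression in (27) gives $\rho_j'/\rho_j=\rho_j-\rho_{j-1}-C$. Eliminating $\rho_{j-1}$ by (28), we get

$$\rho_j'=\rho_j^2+\big[(\sigma-j)C-\delta\big]\rho_j-\beta_j.\tag{29}$$

*2) Bounds for the Taylor coefficients:* Write $\rho_j=p_j+y_j\delta+v_j\delta^2+O(\delta^3)$. We claim that

$$0\le y_j\le\frac{j}{2\sigma}<\frac12,\qquad v_j\ge0\qquad(0\le j\le n).\tag{30}$$

This is clear for $j=0$. For $j\ge1$, put $k_j=2p_j+(\sigma-j)C>0$. By (29),

$$y_j'=k_jy_j-p_j,\qquad v_j'=k_jv_j-y_j(1-y_j).\tag{31}$$

By (23), $e^{-j\theta/2}P_j$ is a polynomial in $\delta$ and $e^{-\theta}$ with nonzero constant term $\binom\sigma j$. So $P_j'/P_j-j/2$ is analytic in these two variables near $(0,0)$ and vanishes when $e^{-\theta}=0$. Consequently, $y_j$ and $v_j$ tend to zero as $\theta\to\infty$.

We use the following comparison principle. If $z'\le k_jz$ on $(0,\infty)$ and $z$ has a non-negative limit at infinity, then $z\ge0$. Indeed, if $z(\theta_0)<0$, an integrating factor gives $z(\theta)\le z(\theta_0)$ for all $\theta\ge\theta_0$, which contradicts the limit.

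Taking $z=y_j$ gives $y_j\ge0$. For $z=j/(2\sigma)-y_j$, we have

$$z'=k_jz-\frac{\sigma-j}{\sigma}\Big(\frac{jC}{2}-p_j\Big).$$

The last parenthesis equals $P_j'(0,\theta)/P_j(0,\theta)$. It is non-negative because $P_j(0,\theta)$ is a positive combination of hyperbolic cosines. Hence $y_j\le j/(2\sigma)$. Finally, $y_j(1-y_j)\ge0$, so the principle applies to $z=v_j$. This proves (30).

From now on, write $p,y,v$ for $p_n,y_n,v_n$, and put $d=(\nu+1)C+p_{n-1}\ge C$. By (28),

$$\frac{\beta_n}{\rho_n}=d-(1-y_{n-1})\delta+v_{n-1}\delta^2+O(\delta^3).$$

Comparing coefficients and using (30) with $j=n-1$, we find

$$\frac yp=\frac{1-y_{n-1}}{d}\le\tanh\frac\theta2\le\frac\theta2,\qquad\frac{y^2}{p^2}-\frac vp=\frac{v_{n-1}}{d}\ge0.\tag{32}$$

*3) The Wronskian:* By (24) and (27),

$$A'/A=\delta+nC/2-\rho_n.$$

Put $\gamma=A_0'/A_0=nC/2-p\ge0$ and $L=A_1/A_0$. The coefficient of $\delta$ in the last display gives $L'=1-y\ge1/2$. Since $L(0)=0$, we have $L\ge\theta/2$.

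Next, (29) and $A''/A=(A'/A)'+(A'/A)^2$ give

$$\frac{A''}{A}=\Big(\frac{nC'}{2}+\frac{n^2C^2}{4}+\beta_n\Big)+nC\delta+\delta^2-(\sigma C+\delta)\rho_n.$$

The first parenthesis does not depend on $\delta$. Writing $A''/A=q_0+q_1\delta+q_2\delta^2+O(\delta^3)$, we therefore have

$$q_1=nC-\sigma Cy-p,\qquad q_2=1-y-\sigma Cv.$$

Since $\sigma y\le n/2$, we get $q_1\ge\gamma$. By the same bound and (32),

$$\sigma Cv\le\sigma C\,\frac{y^2}{p}\le\frac{nC}{2}\cdot\frac yp=(p+\gamma)\frac yp\le y+\frac{\gamma\theta}{2}.$$

Finally, $A_0''=q_0A_0$ and $A_2''=q_0A_2+q_1A_1+q_2A_0$. Hence

$$\frac{A_0A_2''-A_0''A_2}{A_0^2}=q_1L+q_2\ge\frac{\gamma\theta}{2}+1-2y-\frac{\gamma\theta}{2}\ge1-\frac n\sigma=\frac{\nu}{\nu+n}.$$

This is (11). ∎

## APPENDIX B
### PROOF OF LEMMA 3

*1) Boundary values and a lower bound:* The function $f_n$ and its $\delta$-derivatives decay exponentially in $|\theta|$, uniformly for $|\delta|\le\nu/2$. Thus (12) may be differentiated under the integral, $T_n$ is smooth, and $T_n(\infty)=0$. The symmetry of $f_n$ gives $J_n(\delta,0)+J_n(-\delta,0)=1$, so $T_n(0)=0$.

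By (7),

$$\partial_\delta^2\,\ell_{\alpha+\delta,\beta-\delta}\big|_{\delta=0}=\big[(\theta-\psi(\alpha)+\psi(\beta))^2-\psi'(\alpha)-\psi'(\beta)\big]\ell_{\alpha,\beta}.$$

Dropping the square and integrating, we obtain for all $\theta$

$$T_n(\theta)\ge-\varepsilon_n,\qquad\varepsilon_n=2^{-n}\sum_{k=0}^n\binom nk\psi'(\nu+k).\tag{33}$$

Since $\psi'(\nu+k)\to0$ as $k\to\infty$, we have $\varepsilon_n\to0$.

*2) Two identities:* Let $L_{\alpha,\beta}(\theta)=\int_\theta^\infty\ell_{\alpha,\beta}(t)\,dt$. The contiguous relations of the incomplete beta function are

$$L_{\alpha+1,\beta}=L_{\alpha,\beta}+\frac{\ell_{\alpha,\beta}}{\alpha},\qquad L_{\alpha,\beta+1}=L_{\alpha,\beta}-\frac{\ell_{\alpha,\beta}}{\beta}.$$

They can be checked by differentiating in $\theta$, and they imply

$$L_{\alpha,\beta}-\frac12\big(L_{\alpha+1,\beta}+L_{\alpha,\beta+1}\big)=\frac{\alpha-\beta}{2\alpha\beta}\,\ell_{\alpha,\beta}.$$

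Take $\alpha=c+u_k$ and $\beta=c-u_k$, multiply by $2^{-n}\binom nk$, and sum over $k$. Pascal's rule gives

$$J_n-J_{n+1}=\omega A',\qquad\omega(\theta)=\frac{2^{-n}\Gamma(2c)}{(2\cosh(\theta/2))^{2c}}>0.$$

Also, $\alpha\beta=c^2-u_k^2$, so (8) can be written as $f_n=\omega(c^2A-A'')$. In particular, $c^2A_0-A_0''>0$. Since $\omega$ does not depend on $\delta$, the coefficients of $\delta^2$ satisfy

$$T_n-T_{n+1}=\omega A_2',\qquad T_n'=\omega\,(A_2''-c^2A_2).\tag{34}$$

*3) Critical points:* We claim that

$$\theta>0\ \text{ and }\ T_n'(\theta)=0\quad\Longrightarrow\quad T_{n+1}(\theta)<T_n(\theta).\tag{35}$$

At such a point, $A_2''=c^2A_2$. Lemma 2 then gives $(c^2A_0-A_0'')A_2>0$, so $A_2(\theta)>0$.

The function $A_0A_2'-A_0'A_2$ vanishes at zero. By Lemma 2 it has a positive derivative on $(0,\infty)$, so it is positive there. At the critical point we therefore have $A_0A_2'>A_0'A_2\ge0$. Now (35) follows from (34).

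*4) The minimum principle:* Put $m_j=\min_{\theta\in[0,\infty]}T_j(\theta)\le0$. Suppose that $T_n(\theta)\le0$ for some $n$ and some $\theta\in(0,\infty)$. Since $T_n$ vanishes at both endpoints, its minimum is attained at an interior point. By (35), $m_{n+1}<m_n\le0$.

The negative minimum $m_{n+1}$ is again attained at an interior point, so the argument can be repeated. This gives

$$0>m_{n+1}>m_{n+2}>\cdots.$$

But (33) gives $m_j\ge-\varepsilon_j\to0$, a contradiction. Hence $T_n>0$ on $(0,\infty)$ for every $n$. ∎
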